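\documentclass[11pt]{article}

\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\fn}{\mathfrak{n}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\title{Linear Combinations of Orthogonal Matrices\\ with Prescribed Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Pang showed that three orthogonal matrices are enough to express any real square matrix when the coefficients may be chosen freely. We determine exactly which matrices arise when the coefficients are prescribed, for every order, every number of terms, and every choice of determinants. The answer is a system of linear inequalities in the singular values, generated by three elementary rules. The same rules compute the trace-norm distance to the set of such combinations.
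\end{abstract}

\section{Introduction}

When a class of matrices spans the whole matrix space, one can ask how many terms a representation needs. A finer question, which contains this one, is which matrices can be represented with a given list of coefficients. For unitary matrices it has a short answer. If $\alpha_1,\ldots,\alpha_k\geq0$ have sum $a$, a complex matrix has the form $\sum\alpha_iU_i$ exactly when its singular values lie between $2\max_i\alpha_i-a$ and $a$, because each singular value can be treated separately. For real orthogonal matrices the singular values interact.

Work on the real case has concentrated on the number of terms. Zhan \cite{Zhan2001} obtained the bound $n$ for matrices of order $n$, and Li and Poon \cite{LiPoon} lowered it to four. Li, Zhang, and Li \cite{LZL} characterized the two-term combinations. Pang \cite{Pang} then proved that three terms suffice, with coefficients adapted to the matrix, which settled a question in \cite{Zhan2007}. For prescribed coefficients and determinants, general theorems of O'Shea and Sjamaar \cite{OS} and of Kapovich, Leeb, and Millson \cite{KLM} show that the answer is given by linear inequalities. To list those inequalities one must compute Schubert intersection numbers on the Grassmannians of type $D_n$. The recursive descriptions in \cite{BK2010,Ressayre} treat types $A$, $B$, and $C$.

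We solve the problem with prescribed coefficients explicitly, for all $n$ and $k$. Three obstructions are easy to see: an orthogonal matrix has norm one, its determinant can force a real eigenvalue, and the nonreal eigenvalues of $Q_i^TQ_l$ come in pairs. Each gives a rule that deletes one or two singular values. Theorem~\ref{thm:main} says that iterating these rules produces all obstructions, and that the largest violation equals the trace-norm distance to the set of combinations. We do not claim that the resulting list of inequalities is minimal.

We give three applications. For $k\geq6$ we obtain a closed-form test for sums of $k$ orthogonal matrices. From it we get a sharp real counterpart of the theorem of Kadison and Pedersen \cite{KP} on means of unitaries: if $k\geq6$ and $n\geq k+2$, every real matrix of norm at most
\[
1-\frac{2}{k(k-1)}
\]
is a mean of $k$ orthogonal matrices, and no larger constant works. Finally, in even order $n\geq4$, the number of \emph{rotations} needed to express every matrix is four.

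The proof uses the stability method of Klyachko \cite{Klyachko}, Belkale \cite{Belkale}, and Belkale and Kumar \cite{BK2006}, together with a rigidity theorem of Belkale, Kumar, and Ressayre \cite{BKR}. The main new step is Lemma~\ref{lem:key}. Its counting argument is modeled on Noether's inequality for Cremona transformations and on Katz's reduction of rigid local systems \cite{Katz}.

\section{Preliminaries}

Write $\|\cdot\|$ for the spectral norm and $\|\cdot\|_1$ for the trace norm. Fix $\alpha_1,\ldots,\alpha_k\geq0$ and put $a=\sum\alpha_i$. Signs of coefficients can be absorbed into the summands. A \emph{state} of length $n\geq1$ is a pair $(s,\varepsilon)$, where $s=(s_1\geq\cdots\geq s_n\geq0)$ and $\varepsilon\in\{\pm1\}^k$. Define
\[
\delta(s,\varepsilon)=\min\Bigl\{\Bigl\|\diag(s)-\sum_{i=1}^k\alpha_iQ_i\Bigr\|_1:\ Q_i\in O(n),\ \det Q_i=\varepsilon_i\Bigr\}.
\]
If $A=P\diag(s)R$ with $P,R\in O(n)$, this is the distance from $A$ to the combinations with $\det Q_i=\varepsilon_i\det(PR)$.

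A state of length $n\geq2$ admits the following \emph{moves}. Each has a \emph{gain} and produces a shorter state.
\begin{itemize}
\item[(I)] Delete $s_1$ and keep $\varepsilon$. The gain is $s_1-a$.
\item[(II)] Choose $i$ and delete $s_n$. The new signs are $\varepsilon_i'=1$ and $\varepsilon_h'=-\varepsilon_i\varepsilon_h$ for $h\neq i$. The gain is $2\alpha_i-a-\varepsilon_is_n$.
\item[(III)] Choose $i\neq l$ and $0\leq j\leq n-2$ with $\varepsilon_i\varepsilon_l=(-1)^{n+j+1}$. Delete $s_j$ and $s_{j+1}$ (only $s_1$ if $j=0$), and reverse $\varepsilon_h$ for every $h\neq i,l$. The gain is $s_j-s_{j+1}-2(a-\alpha_i-\alpha_l)$, where $s_0=a$.
\end{itemize}

\medskip
\noindent\textbf{Configurations.}
Give $E=\C^n\oplus\C^n$ the bilinear form $\langle(u,v),(u',v')\rangle=u^Tu'-v^Tv'$. The symbol $\perp$ refers to this form. A \emph{Lagrangian} is an isotropic subspace of dimension $n$. There are two families of Lagrangians, and $L,L'$ belong to the same family exactly when $\dim(L\cap L')\equiv n\pmod2$.

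A \emph{configuration} $x$ of type $\varepsilon$ consists of a complete flag $F_0\subset\cdots\subset F_{2n}=E$ with $F_p^\perp=F_{2n-p}$, and Lagrangians $L_1,\ldots,L_k$ with $(-1)^{\dim(L_i\cap F_n)}=\varepsilon_i$. The family of $F_n$ is immaterial, and we fix it. The configurations then form an irreducible variety $\X$. A statement holds for \emph{general} $x$ if it holds on a dense Zariski open subset of $\X$.

Put $\bar p=2n+1-p$. The set of \emph{jumps} of a subspace $M\subset E$ is
\[
J(M)=\{p:M\cap F_p\neq M\cap F_{p-1}\}.
\]
We have $p\in J(M^\perp)$ exactly when $\bar p\notin J(M)$. In particular, an isotropic subspace never has both $p$ and $\bar p$ as jumps. Let $\sigma_j=s_j$ and $\sigma_{\bar\jmath}=-s_j$ for $j\leq n$, and define
\[
\deg M=\sum_{p\in J(M)}\sigma_p+\sum_{i=1}^k\alpha_i\bigl(2\dim(M\cap L_i)-\dim M\bigr),
\qquad
\mu(x)=\max_M\deg M.
\]
Summation by parts gives
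\begin{equation}\label{eq:degree}
\deg M=\sum_Nc_N\dim(M\cap N)-(a+s_1)\dim M.
\end{equation}
Here $N$ runs over the $L_i$, with $c_N=2\alpha_i$, and over the $F_p$ for $0<p<2n$, with $c_N=\sigma_p-\sigma_{p+1}$. Since all $c_N$ are nonnegative,
\[
\deg(M+M')+\deg(M\cap M')\geq\deg M+\deg M'.
\]
So there is a smallest subspace of degree $\mu(x)$, which we denote by $V(x)$. The definition also gives $\deg M^\perp=\deg M$. Hence $V(x)\subset V(x)^\perp$, and $V(x)$ is isotropic.

The first lemma is a trace-norm form of the Kempf--Ness theorem \cite{KN}. See \cite{KLM} for the case $\delta=0$, and \cite{GRS,Hirai} for related duality formulas.

\begin{lemma}\label{lem:distance}
We have $\delta(s,\varepsilon)=\min_{x\in\X}\mu(x)$. The configurations attaining the minimum form a dense open subset of $\X$.
\end{lemma}

The \emph{position} of an isotropic subspace $U$ is the set $J(U)$ together with the numbers $\dim(U\cap L_i)$. If $\dim U<n$, its \emph{reduced state} $(s',\varepsilon')$ is obtained by deleting every $s_j$ for which $j$ or $\bar\jmath$ lies in $J(U)$, and putting
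\[
\varepsilon_i'=(-1)^{\dim(U\cap L_i)+\#\{p\in J(U)\,:\,p>n\}}\,\varepsilon_i.
\]

\begin{lemma}\label{lem:reduction}
Suppose that, for general $x$, exactly one isotropic subspace $U$ has a given position, and that $0<\dim U<n$. Then
\[
\delta(s,\varepsilon)\geq\deg U+\delta(s',\varepsilon').
\]
Equality holds if $U\subset V(x)$ for general $x$.
\end{lemma}

For $i\neq l$ and $0\leq j\leq n-1$, let
\[
K_j^{il}=\{(v,v')\in(L_i\cap F_j^\perp)\times(L_l\cap F_j^\perp):v-v'\in F_j\}.
\]
The \emph{basic subspaces} of $x$ are of three kinds: the line $F_1$; the spaces $L_i\cap F_{n+1}$; and the spans of $v,v'$, where $(v,v')$ is a nonzero element of some $K_j^{il}$ with $j\leq n-2$.

\begin{lemma}\label{lem:basic}
Let $n\geq2$ and let $x$ be general. The basic subspaces of the three kinds correspond to the moves \textup{(I)}, \textup{(II)}, and \textup{(III)}. Each is isotropic, nonzero, of dimension less than $n$, and the only isotropic subspace in its position. Its degree is the gain of the move, and its reduced state is the result of the move.
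\end{lemma}

Lemmas \ref{lem:distance}--\ref{lem:basic} are proved in Appendix~\ref{app}.

\medskip
\noindent\textbf{Quoted results.}
A \emph{weighted system} on an $r$-dimensional complex space $V$ consists of subspaces $V_i$ with positive integer weights $w_i$, and a flag whose successive steps carry integer weights $e_1\leq\cdots\leq e_r$. Steps of equal weight are merged, so only a partial flag is retained. For $U\subset V$, put
\[
\theta(U)=\sum_iw_i\dim(U\cap V_i)-\sum_pe_p,
\]
where $p$ runs over the jumps of $U$ in the flag. The system is \emph{semistable} if $\theta(U)\leq\theta(V)=0$ for all $U$, and \emph{stable} if the inequality is strict for $0\neq U\neq V$. Stability is an open condition. A \emph{Hermitian solution} is a tuple of orthogonal projections $P_i$ on $\C^r$, of ranks $\dim V_i$, such that $\sum w_iP_i$ has eigenvalues $e_1,\ldots,e_r$.

The next lemma is the Kempf--Ness correspondence for products of flag varieties \cite{KN,King,Klyachko}.

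\begin{lemma}\label{lem:hermitian}
\textup{(a)} A semistable system has a Hermitian solution.

\textup{(b)} A stable system is isomorphic to one formed by the ranges of the $P_i$ and the increasing spectral flag of $\sum w_iP_i$, for some Hermitian solution. This solution is irreducible: the $P_i$ have no common invariant subspace other than $0$ and $\C^r$.

\textup{(c)} Consider the tensor product of the irreducible $SL_r$-modules with highest weights $-t(e_1,\ldots,e_r)$ and $t(w_i,\ldots,w_i,0,\ldots,0)$, where $w_i$ occurs $\dim V_i$ times. If its space of invariants has dimension one for every integer $t\geq1$, then any two Hermitian solutions are unitarily equivalent.
\end{lemma}

We also need the theorem of Belkale, Kumar, and Ressayre \cite[Theorem~1.4]{BKR}. Let $G$ be a connected complex reductive group, $P\supset B$ a parabolic and a Borel subgroup, and $\Lambda$ the standard Levi subgroup of $P$. A \emph{shifted Schubert cell} is a set $w^{-1}BwP/P$, where $w$ is a minimal coset representative in the Weyl group.

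\begin{lemma}\label{lem:BKR}
Let $\Omega_0,\ldots,\Omega_k$ be shifted Schubert cells such that the product of their classes is the class of a point. Suppose that some $\Lambda$-translates of them meet transversally at the base point. Let $\chi_i$ be the sum of the roots occurring in the conormal space of $\Omega_i$ at that point. Then, for every integer $t\geq1$, the tensor product of the irreducible $\Lambda$-modules with highest weights $t\chi_0,\ldots,t\chi_k$ has a one-dimensional space of $[\Lambda,\Lambda]$-invariants.
\end{lemma}

\section{Main result}

In the next two lemmas, $n\geq2$, the configuration $x$ is general, and $V=V(x)$ is nonzero. Put $r=\dim V$, $J=J(V)$, $d_i=\dim(V\cap L_i)$, and
\[
w_i=n-r+d_i-1,
\qquad
e_p=\#\{q:1\leq q<p,\ q\notin J,\ q\neq\bar p\}\quad(p\in J).
\]
Let $[\,\cdot\,]$ be $1$ if the enclosed condition holds and $0$ otherwise. For $p<p'$ in $J$,
\begin{equation}\label{eq:gaps}
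e_{p'}-e_p=\#\{q\notin J:p<q<p'\}-[\,p\leq n<p'\,]\geq0.
\end{equation}
We obtain a weighted system on $V$ from the subspaces $V\cap L_i$ with $w_i>0$, and the flag $(V\cap F_p)_{p\in J}$ with weights $e_p$. An omitted index $i$ has $w_id_i=0$ and $d_i\leq1$. It contributes neither to $\theta$ nor to \eqref{eq:pairs} below.

\begin{lemma}\label{lem:rigid}
This system is semistable, and its Hermitian solution is unique up to unitary equivalence. If $U\subset V$ and $\theta(U)=0$, then
\begin{equation}\label{eq:pairs}
\sum_i\binom{\dim(U\cap L_i)}2=\#\{(p,q)\in J(U)^2:p<q,\ p+q>2n\}.
\end{equation}
\end{lemma}

\begin{proof}
Let $G=SO(E)$, and let $P$ be the stabilizer of $V$. The position of $V(x)$ is the same for all general $x$. The points of $G/P$ in this position form an intersection of $k+1$ orbits: one of the stabilizer of the flag, and one of the stabilizer of each $L_i$. The closures of these orbits are Schubert varieties. Any subspace in the intersection has the same degree and dimension as $V$, so it equals $V$. By Kleiman's transversality theorem \cite{Kleiman}, the intersection is transversal and the product of the Schubert classes is the class of a point.

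\medskip
\noindent\textbf{Step 1: semistability.}
Identify $\mathfrak{so}(E)$ and its dual with $\wedge^2E$. The nilradicals of the stabilizers of $V$, the flag, and $L_i$ are, respectively,
\[
V\wedge V^\perp,\qquad \fn_0=\sum_pF_p\wedge F_{2n-p},\qquad \fn_i=\wedge^2L_i.
\]
The first is the cotangent space of $G/P$ at $V$. Its intersections with the others are the conormal spaces of the orbits. By transversality,
\[
V\wedge V^\perp=\bigoplus_{i=0}^k\fn_i\cap(V\wedge V^\perp).
\]
Hence every $U\subset V$ satisfies
\begin{equation}\label{eq:two}
\sum_{i=0}^k\dim(\fn_i\cap\wedge^2U)\leq\dim\wedge^2U,
\qquad
\sum_{i=0}^k\dim\bigl(\fn_i\cap(U\wedge V^\perp)\bigr)\leq\dim(U\wedge V^\perp).
\end{equation}
The right sides add up to $(2n-r-1)\dim U$.

To compute the $i$th terms on the left, choose a basis adapted both to $U\subset V\subset V^\perp$ and to $L_i$, or to the flag if $i=0$. The sum of the two $i$th terms counts ordered pairs of distinct basis vectors $f\in U$, $f'\in V^\perp$ with $f\wedge f'\in\fn_i$. Since $\dim(V^\perp\cap L_i)=n-r+d_i$, and $J(V^\perp)=\{q:\bar q\notin J\}$, this count is
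\begin{equation}\label{eq:count}
w_i\dim(U\cap L_i)\quad(i\geq1),
\qquad
\sum_{p\in J(U)}(2n-r-1-e_p)\quad(i=0).
\end{equation}
So the sum of the inequalities \eqref{eq:two} is $\theta(U)\leq0$. If $\theta(U)=0$, both are equalities, and the first is \eqref{eq:pairs}. It remains to show $\theta(V)=0$, which will follow from Step~2.

\medskip
\noindent\textbf{Step 2: Levi translates.}
Refine each $L_i$ to an isotropic flag for which $V$ lies in the open cell of the corresponding Schubert variety. Choose a splitting
\[
E\cong V\oplus V^\perp/V\oplus E/V^\perp
\]
compatible with the form, let $\Lambda$ be its stabilizer, and replace all flags by their associated graded flags. The resulting cells through $V$ are $\Lambda$-translates of shifted Schubert cells.

A common tangent vector of these cells is a linear map $V\to V^\perp/V\oplus E/V^\perp$. For every $N$ in \eqref{eq:degree}, each of its two components $\psi$ sends $V\cap N$ into the subspace induced by $N$. Write the image of $\psi$ as $M/V'$, where $V'$ is $V$ or $V^\perp$. Then
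\[
\dim(M\cap N)-\dim(V'\cap N)\geq\dim(V\cap N)-\dim(\ker\psi\cap N).
\]
By \eqref{eq:degree} and $\deg V'=\mu(x)$,
\[
0\geq\deg M-\deg V'\geq\deg V-\deg\ker\psi.
\]
Minimality of $V$ forces $\psi=0$. Thus the cells are transversal at $V$.

Their conormal spaces are graded, and their direct sum is $\wedge^2V\oplus(V\otimes V^\perp/V)$. Comparing dimensions in the summand $\wedge^2V$ shows that the first inequality in \eqref{eq:two} is an equality for $U=V$. So is the second, and hence $\theta(V)=0$.

\medskip
\noindent\textbf{Step 3: uniqueness.}
Lemma~\ref{lem:BKR} now applies. The count leading to \eqref{eq:count}, made for one basis vector of $V$ at a time, gives the restriction of $\chi_i$ to $SL(V)$. It is $(w_i,\ldots,w_i,0,\ldots,0)$, with $d_i$ entries $w_i$, for $i\geq1$. It is $(-e_p)_{p\in J}$ for $i=0$. Since $SL(V)$ is a direct factor of $[\Lambda,\Lambda]$, the $SL(V)$-invariants are a tensor factor of a one-dimensional space. Lemma~\ref{lem:hermitian}(a) and (c) complete the proof.
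\end{proof}

\begin{lemma}\label{lem:key}
The subspace $V$ contains a basic subspace.
\end{lemma}

\begin{proof}
Suppose that it contains none. There are two Lagrangians between $F_{n-1}$ and $F_{n+1}$. Replacing $F_n$ by the other one exchanges the jumps $n$ and $n+1$ of isotropic subspaces. It changes neither the basic subspaces, nor the weighted system, nor \eqref{eq:pairs}. The degree is not used in this proof, so we may assume that $J$ contains neither $\{n-1,n+1\}$ nor $\{n,n+2\}$. Then, whenever $p\leq n<p'$ lie in $J$, at least two integers between them are missing from $J$. By \eqref{eq:gaps}, for $p<p'$ in $J$,
\begin{equation}\label{eq:interval}
e_p=e_{p'}\quad\Longrightarrow\quad\{p,p+1,\ldots,p'\}\subset J.
\end{equation}

Choose a minimal nonzero $U\subset V$ with $\theta(U)=0$, and let $\rho=\dim U$. The induced system on $U$ is stable, and the induced system on $V/U$ is semistable.

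\medskip
\noindent\textbf{Case 1: $\rho=1$.}
Let $J(U)=\{p\}$. If $U$ lies in two of the $L_i$, it is basic. If it lies in none, then $e_p=0$, so $J$ contains every $q\leq p$ other than $\bar p$. The value $p=2n$ is impossible, because $J$ would contain both $n$ and $n+1$. Therefore $1\in J$, that is, $F_1\subset V$.

So $U$ lies in exactly one $L_i$, and $w_i=e_p$. If $p\leq n+1$, then $U=L_i\cap F_{n+1}$ is basic. If $p>n+1$, then $e_p=p-\dim(V\cap F_p)-1$, and
\[
\dim(V\cap L_i\cap F_p)\geq d_i+\dim(V\cap F_p)-r=p-n.
\]
Since $F_{n+1}$ has codimension $p-n-1$ in $F_p$, the space $V$ contains the line $L_i\cap F_{n+1}$. Every possibility gives a contradiction.

\medskip
\noindent\textbf{Case 2: $\rho\geq2$.}
Relabel the indices with $w_i>0$ so that the numbers $b_i=\dim(U\cap L_i)$ satisfy $b_1\geq b_2\geq\cdots$. All sums over $i$ below run over these indices. Let $m_1,m_2,\ldots$ be the multiplicities of the distinct weights $e_p$ with $p\in J(U)$.

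The Hermitian solution attached to $U$ by Lemma~\ref{lem:hermitian}(b) is irreducible, so its projections have no common eigenvector. In particular, their common kernel is zero, and the range of $P_1$ meets the common kernel of the others trivially. Thus
\begin{equation}\label{eq:irreducible}
\sum_ib_i\geq\rho,\qquad\sum_ib_i\geq2b_1.
\end{equation}
It follows that $b_2>0$.

The weighted systems on $U$ with the same numerical data form a product $Y$ of Grassmannians and one partial flag variety. Take any stable point of $Y$. The direct sum of its irreducible Hermitian solution with a fixed solution for $V/U$ is a solution for $V$. By Lemma~\ref{lem:rigid}, only finitely many irreducible summands can occur, up to equivalence. So the nonempty open set of stable points is a finite union of $PGL(U)$-orbits, and
\begin{equation}\label{eq:rigid}
1\leq\rho^2-\dim Y=\frac{\rho^2}2-\sum_ib_i(\rho-b_i)+\frac12\sum_\nu m_\nu^2.
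\end{equation}

We now bound the last sum. Order the jumps $p\in J(U)$ by increasing $\min(p,\bar p)$. Put $\tau_t=1$ if the $t$th jump is at most $n$, and $\tau_t=-1$ otherwise. Let $f$ be the continuous function on $[0,\rho]$ with $f(0)=0$ and slope $\tau_t$ on $[t-1,t]$. We claim that
\begin{equation}\label{eq:height}
f\leq\beta,\qquad\text{where }\beta=\rho-b_1-b_2.
\end{equation}
The values of $f$ at integers are the numbers $u_j-z_j$ for $0\leq j\leq n$, where
\[
u_j=\dim(U\cap F_j),\qquad z_j=\rho-\dim(U\cap F_j^\perp).
\]
If $j\leq n-2$, the subspaces $U\cap F_j$, $U\cap L_1\cap F_j^\perp$, and $U\cap L_2\cap F_j^\perp$ are independent. Indeed, a relation among them would give a nonzero element of $K_j^{12}$, and hence a basic subspace of $U$. Therefore
\[
u_j+(b_1-z_j)+(b_2-z_j)\leq\rho-z_j,
\]
which is $u_j-z_j\leq\beta$. If $j\geq n-1$, then $F_j^\perp\subset F_{n+1}$, so $U\cap L_i\cap F_j^\perp=0$ and $b_i\leq z_j$. Hence $u_j-z_j\leq\rho-2z_j\leq\beta$. This proves \eqref{eq:height}. In particular, $\beta\geq0$.

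By \eqref{eq:interval}, jumps of equal weight are consecutive in our ordering and have the same sign. So $[0,\rho]$ splits into intervals of lengths $m_\nu$, on each of which the nonnegative function $\beta-f$ has constant slope $\pm1$. This gives
\begin{equation}\label{eq:triangles}
\frac12\sum_\nu m_\nu^2\leq\rho\beta-\int_0^\rho f.
\end{equation}
Two jumps have sum greater than $2n$ exactly when the earlier one has sign $-1$. Thus \eqref{eq:pairs} reads $\sum_i\binom{b_i}2=\sum_{\tau_t=-1}(\rho-t)$. Let $v\leq\rho$ be the number of negative signs. Using \eqref{eq:irreducible}, we get
\begin{equation}\label{eq:area}
\int_0^\rho f=\sum_t\tau_t\Bigl(\rho-t+\frac12\Bigr)
=\frac{\rho^2}2-\sum_ib_i(b_i-1)-v\geq\frac{\rho^2}2-\sum_ib_i^2.
\end{equation}

Put $\gamma=b_1-b_2\geq0$. Then $\rho-2b_1=\beta-\gamma$, $\rho-2b_2=\beta+\gamma$, and $\rho-2b_i\geq\beta+\gamma$ for $i\geq3$. Combining \eqref{eq:rigid}, \eqref{eq:triangles}, and \eqref{eq:area} gives
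\[
1\leq\rho\beta-\sum_ib_i(\rho-2b_i)\leq\beta^2+\gamma^2-(\beta+\gamma)\sum_{i\geq3}b_i.
\]
But \eqref{eq:irreducible} says that $\sum_{i\geq3}b_i\geq\max(\beta,\gamma)$, so the right side is at most zero. This is a contradiction.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\alpha_1,\ldots,\alpha_k\geq0$. For a state of length one, $\delta(s,\varepsilon)=|s_1-\sum_i\varepsilon_i\alpha_i|$. For a state of length $n\geq2$,
\[
\delta(s,\varepsilon)=\max\Bigl\{0,\ \max_{(s,\varepsilon)\to(s',\varepsilon')}\bigl(\mathrm{gain}+\delta(s',\varepsilon')\bigr)\Bigr\},
\]
where the inner maximum is over the moves \textup{(I)}, \textup{(II)}, and \textup{(III)}.

Define the value of a sequence of moves as the sum of its gains, plus the length-one term if it ends at length one. Then a real matrix with singular values $s$ equals $\sum\alpha_iQ_i$ for some $Q_i\in O(n)$ if and only if, for some $\varepsilon$, no sequence of moves starting from $(s,\varepsilon)$ has positive value.
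\end{theorem}

\begin{proof}
The case $n=1$ is the definition of $\delta$. Let $n\geq2$. Lemmas \ref{lem:reduction} and \ref{lem:basic} show that $\delta(s,\varepsilon)$ is at least the stated maximum. If $\delta(s,\varepsilon)=0$, equality follows. Otherwise $V(x)\neq0$ by Lemma~\ref{lem:distance}. By Lemma~\ref{lem:key}, for general $x$ it contains a basic subspace. There are finitely many moves, so one move serves for all general $x$. Lemma~\ref{lem:reduction} gives equality for that move. The last assertion follows by iterating the formula and using the singular value decomposition.
\end{proof}

For six or more equal coefficients, the recursion can be solved.

\begin{corollary}\label{cor:sums}
Let $k\geq6$, and let $A\in M_n(\R)$ have singular values $s_1\geq\cdots\geq s_n$. Put $y_j=k-s_{n+1-j}$ for $j\leq n$, and $y_j=0$ for $j>n$. Let $g(0)=+\infty$, and for $1\leq c\leq k$ let
\[
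g(c)=\sum_{j=2}^cy_j+\min_{h\geq0}\sum_{t=0}^{h-1}\bigl(-y_{c+tk+1}+y_{c+tk+2}+\cdots+y_{c+tk+k}\bigr).
\]
Then $A$ is a sum of $k$ orthogonal matrices if and only if $s_1\leq k$ and, for some $q\in\{0,\ldots,k\}$,
\begin{equation}\label{eq:test}
2q-g(q)\leq y_1\leq2q+g(k-q).
\end{equation}
\end{corollary}

\begin{proof}
Take all $\alpha_i=1$. The condition $s_1\leq k$ is necessary, so we assume it. Let $x$ be general and suppose that $V=V(x)\neq0$. Write $r=\dim V$.

We first show that $V$ contains one of the lines $L_i\cap F_{n+1}$. Suppose not. Put $u=\dim(V\cap F_j)$ and $z=r-\dim(V\cap F_j^\perp)$, with $j\in\{0,\ldots,n\}$ chosen to maximize $u-z$. Summation by parts gives $\sum_{p\in J(V)}\sigma_p\leq k(u-z)$. Let
\[
\rho=r-u-z,\qquad b_i=\dim(V\cap L_i\cap F_j^\perp),\qquad b=\sum_ib_i.
\]
Since $\dim(V\cap L_i)\leq b_i+z$, we obtain $0<\deg V\leq2b-k\rho$. Thus $b>k\rho/2\geq3\rho$. Some $b_i$ is positive, so $j\leq n-2$ and $\rho\geq1$.

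The image of $V\cap F_j^\perp$ in $F_j^\perp/F_j$ is isotropic of dimension $\rho$. It meets $k$ general Lagrangians in dimensions at least $b_i$. Put $m=n-j-\rho$. The $i$th condition has codimension at least $\binom{b_i}2+mb_i$, in a Grassmannian of dimension $\binom\rho2+2m\rho$. Kleiman's theorem gives
\[
\sum_i\binom{b_i}2+m(b-2\rho)\leq\binom\rho2.
\]
If $\rho\geq4$, convexity gives $\sum_i\binom{b_i}2>\frac34\rho(\rho-2)\geq\binom\rho2$, which is impossible. If $\rho\leq3$, then $m=0$, so $\rho=n-j\in\{2,3\}$. The space $L_i\cap F_j^\perp$ has dimension $\rho$ and is not contained in $V$, so $b_i\leq\rho-1$. Hence $b\leq k$ if $\rho=2$, and $b\leq k+3$ if $\rho=3$. Both bounds contradict $b>k\rho/2$.

Permuting Lagrangians of equal sign preserves $\X$ and the degree. Therefore $V$ contains the span $U$ of all the lines $L_i\cap F_{n+1}$ belonging to one sign. For either sign, occurring $c\geq1$ times, these are $c$ general lines in one Lagrangian. That Lagrangian is $F_n$ for the sign $-1$, and is the other Lagrangian between $F_{n-1}$ and $F_{n+1}$ for the sign $+1$. It meets the remaining $L_i$ trivially. So $U$ has dimension $\min(c,n)$ and is the only isotropic subspace in its position. For the sign $-1$,
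\[
\deg U=2c-y_1-y_2-\cdots-y_c,
\]
and for the sign $+1$ the term $y_1$ is replaced by $2k-y_1$.

If $c<n$, the reduced state is $(s_1,\ldots,s_{n-c})$ with all signs $+1$, and Lemma~\ref{lem:reduction} applies. If $c\geq n$, then $U$ is Lagrangian, and $U\subset V$ means $U=V$. After the first reduction, each further step has $c=k$. If $p$ values have already been removed, it contributes $y_{p+1}-y_{p+2}-\cdots-y_{p+k}$. So, if exactly $q$ of the $\varepsilon_i$ equal $-1$, iteration gives
\[
\delta(s,\varepsilon)=\max\{0,\ 2q-y_1-g(q),\ y_1-2q-g(k-q)\}.
\]
This vanishes exactly when \eqref{eq:test} holds.
\end{proof}

\begin{corollary}\label{cor:radius}
Let $k\geq6$ and $n\geq3$. Put $N=k-1$ if $n\geq k+2$, and $N=\min(n-1,k-2)$ otherwise. Every $A\in M_n(\R)$ with $\|A\|\leq k-2/N$ is a sum of $k$ orthogonal matrices. The bound cannot be increased.
\end{corollary}

\begin{proof}
Put $\phi_j(c)=\min(j,c)-1-[\,j=c+1\,]$. For any $h$ in the definition of $g(c)$, the coefficients of $y_2,\ldots,y_j$ have sum at least $\phi_j(c)$. Equality holds for $h=0$ or $h=1$.

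Let $c+c'=k+1$ with $1\leq c\leq c'$. Then $\phi_j(c)+\phi_j(c')\geq0$ for $j\geq2$, since the only negative value is $\phi_2(1)=-1$, and $\phi_2(k)=1$. We check that the minimum of $\phi_n(c)+\phi_n(c')$ over these pairs is $N$. Pairs with $c'\geq n$ exist only if $n\leq k$, and their minimum is $n-1$, attained at $c=1$. For $c'<n$ the sum is
\[
k-1-[\,c=n-1\,]-[\,c'=n-1\,].
\]
This is always $k-1$ if $n\geq k+2$. Its minimum is $k-2$ if $n\in\{k,k+1\}$. If $n\leq k-1$, it is at least $n-1$: when both brackets equal one, we have $k=2n-3$ and $n\geq5$, so $k-3\geq n-1$.

Since $y_2\geq\cdots\geq y_n\geq0$, summation by parts now gives $g(c)+g(c')\geq Ny_n$. Suppose that $y_n=k-\|A\|\geq2/N$. Then the left endpoint in \eqref{eq:test} for $q+1$ is at most the right endpoint for $q$. So the least $q$ satisfying the right inequality also satisfies the left one.

For sharpness, take $y_2=\cdots=y_n=\gamma$ with $0<\gamma<2/N\leq1$. Then $g(c)=\gamma\phi_n(c)$. Since $\phi_n(c+1)-\phi_n(c)\leq2$, both endpoints in \eqref{eq:test} increase with $q$. A minimizing pair $c,c'$ gives a gap between consecutive intervals, and no interval meets this gap. The union of the intervals is symmetric about $k$, so some $y_1\leq k$ lies outside it. Also $y_1>g(k)\geq\gamma$. Thus $\diag(k-\gamma,\ldots,k-\gamma,k-y_1)$ has norm $k-\gamma$ and is not a sum of $k$ orthogonal matrices.
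\end{proof}

In odd order $O(n)=\pm SO(n)$, so Pang's theorem holds with rotations as summands. In even order it does not.

\begin{corollary}\label{cor:rotations}
Let $n\geq4$ be even. Every real $n\times n$ matrix is a linear combination of four elements of $SO(n)$. The matrix $\diag(1,0,\ldots,0)$ is not a linear combination of three.
\end{corollary}

\begin{proof}
Since $-I_n\in SO(n)$, we may take the coefficients nonnegative. Let $k=3$, $s=(1,0,\ldots,0)$, and $\varepsilon=(1,1,1)$. Apply (I), and then (III) with $j=0$ to the pairs $\{1,2\}$, $\{1,3\}$, $\{2,3\}$ in turn. If $n=4$, use the length-one term in place of the last move. For any coefficients this gives
\[
\delta(s,\varepsilon)\geq(1-a)+(a-2\alpha_3)+(a-2\alpha_2)+(a-2\alpha_1)=1.
\]

We turn to four terms. Every real linear map of the quaternions is a sum of four maps $z\mapsto uzv$, and each of these is a multiple of a rotation. This settles $n=4$.

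Let $n\geq6$ and $k=4$, with all $\alpha_i=1$ and all signs equal. It suffices to show that $\delta(s,\varepsilon)=0$ for small $s$. By Theorem~\ref{thm:main}, $\delta$ is a maximum of finitely many affine functions of $s$, coming from sequences of moves and a choice of sign in the length-one term. Their constant terms are nonpositive, because $0=Q+Q-Q-Q$. So only nonempty sequences with constant term zero matter.

Call a move (III) with $j=0$ \emph{free}, since it contributes $0$ to the constant term. A move (II) contributes $-2$, any other move contributes $-4$, and the length-one term contributes at most $4$. No free move is available at the start. Hence a sequence with constant term zero must reach length one.

If its first move contributes $-4$, all later moves are free. Each sign then occurs twice at lengths $n-2$ and $n-3$, and all signs are equal at length $n-4\geq2$. No free move is available there, so this case does not occur. Therefore the sequence consists of free moves and one or two moves (II). Then $s_1,\ldots,s_{n-3}$ have coefficient $-1$, and the value is at most
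\[
-(s_1+s_2+s_3)+(s_{n-2}+s_{n-1}+s_n)\leq0.\qedhere
\]
\end{proof}

\appendix
\section{Proofs of the preliminary lemmas}\label{app}

\begin{proof}[Proof of Lemma \ref{lem:distance}]
The function $\mu$ takes finitely many values. By \eqref{eq:degree} and completeness of Grassmannians, each set $\{\mu\geq c\}$ is closed. So the minimum is attained on a dense open set. Real configurations are Zariski dense in $\X$, so this set contains one.

For $X\in M_n(\R)$, put $\widehat X=\left(\begin{smallmatrix}0&X\\X^T&0\end{smallmatrix}\right)$. Its eigenvalues are the singular values of $X$ and their negatives. Let $P_M$ be the projection onto $M$ that is orthogonal for the standard Hermitian product.

In a real configuration $x$, we have $L_i=\{(-Q_iv,v)\}$ with $Q_i\in O(n)$. There are orthonormal bases $(u_t)$ and $(v_t)$ of $\R^n$ such that $F_j$ is spanned by $(u_t,v_t)$, $t\leq j$, for each $j\leq n$. Put $R=\sum u_tv_t^T$. Since $\dim(L_i\cap F_n)=\dim\ker(R+Q_i)$, the condition on the type is $\det(R^TQ_i)=\varepsilon_i$. Thus, with
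\[
B_x=\sum_ts_tu_tv_t^T-\sum_i\alpha_iQ_i,
\]
the number $\delta(s,\varepsilon)$ is the minimum of $\|B_x\|_1$ over real $x$. The spectral theorem gives
\begin{equation}\label{eq:moment}
\widehat{B_x}=\sum_Nc_NP_N-(a+s_1)I_{2n}.
\end{equation}
Since $\dim(M\cap N)\leq\tr(P_MP_N)$, we get $\deg M\leq\tr(P_M\widehat{B_x})\leq\|B_x\|_1$. Therefore $\min\mu\leq\delta(s,\varepsilon)$.

Conversely, let $x$ be real and let $c>\mu(x)$. Let $\omega_N$ be the exterior product of a real basis of $N$. For $g\in O(n,n)$, define
\[
h(g)=\sum_Nc_N\log|g\omega_N|+2c\log\|g\|.
\]
This function is invariant under left multiplication by $O(n)\times O(n)$. Up to such a factor, $g=e^{-t\widehat X}$ with $t\geq0$ and $\|X\|=1$. Along this ray $\log\|g\|=t$. The other terms of $h$ are nonnegative multiples of logarithms of positive sums of exponentials, so $h$ is convex in $t$.

Let $M_\lambda$ be the sum of the eigenspaces of $\widehat X$ with eigenvalues at least $\lambda$. A basis of $N$ adapted to this filtration shows that
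\[
\lim_{t\to\infty}\frac1t\log|e^{-t\widehat X}\omega_N|=\dim N-\int_{-1}^1\dim(N\cap M_\lambda)\,d\lambda.
\]
We have $\deg E=0$ and $\int_{-1}^1\dim M_\lambda\,d\lambda=2n$. So, by \eqref{eq:degree}, the limiting slope of $h$ along the ray is
\[
2c-\int_{-1}^1\deg M_\lambda\,d\lambda\geq2c-2\mu(x)>0.
\]
If the set $\{h\leq h(I)\}$ were unbounded, convexity and compactness of $\{\|X\|=1\}$ would give a whole ray inside it. Hence $h$ attains its minimum at some $g$, which we may take in the identity component.

Compare $h(g)$ with $h(e^{-t\widehat X}g)$ as $t\downarrow0$. The derivative of $\log|e^{-t\widehat X}g\omega_N|$ at zero is $-\tr(\widehat XP_{gN})$. Also $\log\|e^{-t\widehat X}g\|\leq t+\log\|g\|$. Using \eqref{eq:moment} for $gx$, we obtain
\[
-2\tr(X^TB_{gx})+2c\geq0\qquad\text{whenever }\|X\|=1.
\]
Thus $\delta(s,\varepsilon)\leq\|B_{gx}\|_1\leq c$. Now let $c\downarrow\mu(x)$.
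\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:reduction}]
For a subspace $N$, let $N_U$ be the image of $N\cap U^\perp$ in $U^\perp/U$. If $L$ is Lagrangian, so is $(L\cap U^\perp)+U$, and it meets $L$ in codimension $\dim U-\dim(U\cap L)$. Comparing families gives, for Lagrangians $L$ and $L'$,
\begin{equation}\label{eq:parity}
\dim(L_U\cap L'_U)\equiv\dim(L\cap L')+\dim(U\cap L)+\dim(U\cap L')+\dim U\pmod2.
\end{equation}
Taking $L'=F_n$ shows that the spaces $(F_p)_U$ and $(L_i)_U$ form a configuration $x_U$ of type $\varepsilon'$. Give it the weights $s'$. For $U\subset M\subset U^\perp$, we have $\deg M=\deg U+\deg(M/U)$. Hence
\[
\mu(x)\geq\deg U+\mu(x_U).
\]
Equality holds if $U\subset V(x)$, because then $V(x)\subset U^\perp$.

It remains to show that $\mu(x_U)=\delta(s',\varepsilon')$ for general $x$. Let $Z$ be the variety of pairs $(x,U)$ with $U$ in the given position. The group $SO(E)$ is transitive on isotropic subspaces of dimension $\dim U$, with connected stabilizer $P$. The fiber of $Z$ over $U$ is a product of $k+1$ orbits of $P$. Thus $Z$ is irreducible, and the uniqueness hypothesis gives $\dim Z=\dim\X$.

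The group $P$ maps onto $SO(U^\perp/U)$, so every configuration of type $\varepsilon'$ in the relevant family occurs as some $x_U$. By Lemma~\ref{lem:distance}, the pairs with $\mu(x_U)>\delta(s',\varepsilon')$ form a proper closed subset of $Z$. Its dimension is less than $\dim\X$, so its image in $\X$ is not dense.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:basic}]
A general Lagrangian in either family meets a fixed isotropic subspace of dimension less than $n$ trivially. So $F_1$ meets no $L_i$. It is the only subspace with jump set $\{1\}$.

Since $L_i\cap F_{n-1}=0$, the space $L_i\cap F_{n+1}$ is a line. It lies in $F_n$ exactly when $\varepsilon_i=-1$. Its jump is therefore $n$ if $\varepsilon_i=-1$, and $n+1$ otherwise. It meets no other $L_h$, and its position determines it.

For $j\leq n-1$, the images of $L_i\cap F_j^\perp$ and $L_l\cap F_j^\perp$ in $F_j^\perp/F_j$ are general Lagrangians in their families. Their intersection has dimension at most one and is isomorphic to $K_j^{il}$. Applying \eqref{eq:parity} with $U=F_j$ shows that
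\[
K_j^{il}\neq0\quad\Longleftrightarrow\quad\varepsilon_i\varepsilon_l=(-1)^{n+j+1}.
\]
Suppose this holds, with $j\leq n-2$, and let $(v,v')$ span $K_j^{il}$. If $j=0$, then $v=v'$ spans $L_i\cap L_l$. This line does not depend on the flag, so its jump is $2n$.

If $j\geq1$, then $K_{j-1}^{il}=K_{j+1}^{il}=0$ by parity. Hence $v-v'\notin F_{j-1}$ and $v\notin F_{j+1}^\perp$. So $v,v'$ span a plane with jumps $j$ and $2n-j=\overline{j+1}$. The plane is isotropic, since $v$ is isotropic and orthogonal to $F_j$. It meets each of $L_i$ and $L_l$ in exactly a line, because they meet $F_j$ trivially.

In both cases the span has dimension less than $n$ and does not depend on the other $L_h$, so it meets them trivially. Any isotropic subspace in the same position contains both components of a nonzero element of $K_j^{il}$, and hence equals the span.

Substituting these positions in the definitions of degree and reduced state gives the gains and the new states listed in (I), (II), and (III).
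\end{proof}

\end{document}
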